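\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\piii}{{\mathbb P}^3}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\scc}{\mathscr{C}}
\newcommand{\scl}{\mathscr{L}}
\newcommand{\sct}{\mathscr{T}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[On Coand\u{a}'s theorem]{A short proof of Coand\u{a}'s theorem on the
spectrum of a stable rank 2 bundle on $\mathbb{P}^3$}
\author{Claude}
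\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s(0), \ldots, s(m)$ be the spectrum of a stable rank 2 vector bundle $E$ on
$\piii$ with $c_1=0$. Coand\u{a} proved that $s(0)=1$ forces a section of $E(1)$ to
vanish on a double curve, and used this to answer a question of Hartshorne and Rao in
the negative. We give a short proof of both results. It needs neither bounds on the
generators of $\tH^1_\ast(E)$ nor the classification of curves on reducible or
non-reduced quadrics. It also shows that $E(s(0))$ always has a non-zero section.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over an algebraically closed field of characteristic 0. Throughout, $E$ is a
rank 2 vector bundle on $\piii$ with $c_1=0$ which is stable, that is, $\tH^0(E)=0$.
For $i \geq 0$ put
\[
f(i) := \h^1(E(-i-1)), \qquad s(i) := f(i) - 2f(i+1) + f(i+2),
\]
and let $m$ be the largest $i$ with $f(i) \neq 0$. The function $s$, extended by
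$s(-i) := s(i)$, is the \emph{spectrum} of $E$ (Barth and Elencwajg \cite{be},
Hartshorne \cite{ha}). It vanishes for $|i|>m$, and its values add up to $c_2$. Two
restrictions on it are classical, the first from \cite{be} and the second from
Hartshorne \cite{ha2}:
\begin{enumerate}
\item[(1)] $s(0), \ldots, s(m)$ are positive;
\item[(2)] if $1 \leq i \leq m$ and $s(i)=1$, then $s(i) = \cdots = s(m) = 1$.
\end{enumerate}
Hartshorne and Rao \cite{har} realized all such sequences with $c_2 \leq 20$ and
asked whether (1) and (2) are always sufficient. Coand\u{a} \cite{co} showed that they
are not. His result consists of the following two statements (see (8) in the
Introduction of \cite{co}, and \cite[Props.~3.2 and 3.12]{co}).
\begin{enumerate}
\item[(3)] \emph{Suppose that $s(0)=1$. There are a curve $X$ with $\tH^1(\sci_X)=0$
and an exact sequence $0 \to \sci_Y \to \sci_X \to \omega_X(2) \to 0$ such that the
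double structure $Y$ on $X$ is the zero scheme of a section of $E(1)$.}
\item[(4)] \emph{Suppose that $s(0)=1$ and $s(1)=s(2)=2$. Then either}
\[
\mathrm{card}\{i \geq 1 \mid s(i)=1\} \ \geq\
{\textstyle\sum_{i \geq 1}} \max(s(i)-2,0) - 1,
\]
\emph{or $m \geq 3$, $s(1) = \cdots = s(m-1) = 2$ and $s(m) \geq 4$.}
\end{enumerate}

The proof of (3) in \cite{co} starts from Hartshorne's theorem on the submodules of the
cohomology module of a stable bundle on the plane \cite[Thm.~5.3]{ha}. Through a study
of unstable planes, it derives bounds on the numbers of generators of $\tH^1_\ast(E)$.
These show, for $s(1) \geq 2$, that the middle term of the minimal monad has no trivial
summand, and $X$ is then extracted from the monad. For (4), $X$ lies on a quadric, and
the function $\h^0(\sco_X(l))$ is determined on each of the four kinds of quadric. The
double plane requires the structure theory of Hartshorne and Schlesinger \cite{has} and
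resolutions obtained from generic initial ideals.

Two observations make most of this unnecessary. First, trivial summands do no harm.
The positive summands of the middle term, together with \emph{any} isotropic half of
the trivial ones, form a Lagrangian subbundle, and the only numerical fact needed about
it can be read off from the definition of $s(0)$. This proves (3), with no distinction
between $s(1) \leq 1$ and $s(1) \geq 2$, as a special case of a statement about
arbitrary $s(0)$ (Theorem~\ref{T:double}). Second, the inequality in (4) says exactly
that $\deg X \leq 2m+2$. To prove it, one only has to exhibit a single non-zero group
$\tH^1(\sco_X(l))$ with $l$ large enough. On a pair of planes, distinct or not, a plane
subcurve of $X$ provides one (Proposition~\ref{P:bound}).

The steps that we keep from \cite{co} are proved again below. Obtaining a double curve
from an isotropic half of a monad is an idea of Rao, which we use in the form given to
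it in \cite[Lemma~1.4]{co}. The Chern class computations in Claims 2 and 3 are
Coand\u{a}'s \cite[Prop.~2.10(c), Remark~3.1, Prop.~3.2]{co}, and so is
Lemma~\ref{L:hilbert} \cite[Lemma~2.4]{co}. His bounds on generators
\cite[Thm.~2.7]{co} and his analysis of the case $s(0)=s(1)=2$ \cite[\S 4]{co} have
their own interest; we neither use nor reprove them.

\medskip

\noindent
{\bf Notation.} (i) Sheaves are coherent, $\sco := \sco_{\piii}$, and a \emph{split}
bundle is a direct sum of line bundles.

(ii) A \emph{curve} is a non-empty, locally Cohen--Macaulay closed subscheme of
$\piii$ of pure dimension 1.

(iii) If $X$ is a curve and $\sci_Y$ is the kernel of an epimorphism
$\sci_X \to \omega_X(l)$, then $\sci_X^2 \subseteq \sci_Y \subseteq \sci_X$ and
$\deg Y = 2\deg X$. Thus $Y$ is a \emph{double structure} on $X$.

\section{Preliminaries}\label{S:prelim}

This section states the two classical tools needed for (3): Horrocks monads and the
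Hilbert--Burch theorem.

\begin{remark}\label{R:monads}
(Monads) A \emph{Horrocks monad} is a complex
$A \xrightarrow{\alpha} B \xrightarrow{\beta} C$ of split bundles in which $\alpha$ is
injective and $\beta$ is surjective on every fibre. It is \emph{minimal} if no entry of
$\alpha$ or $\beta$ is a non-zero constant. Every vector bundle on $\piii$ is the
cohomology $\Ker\beta/\mathrm{Im}\,\alpha$ of a minimal Horrocks monad \cite{ho,bh}.
Every morphism between the cohomology bundles of two Horrocks monads lifts to the
monads, uniquely up to homotopy \cite[Prop.~4]{bh}.

An endomorphism of a minimal monad that is homotopic to zero has no non-zero constant
entry, so it is nilpotent. Hence, for minimal monads, any lift of an isomorphism is an
isomorphism.
\end{remark}

The following consequence is well known.

\begin{lemma}\label{L:selfdual}
$E$ has a minimal Horrocks monad
$A \xrightarrow{\alpha} B \xrightarrow{\beta} A^\vee$ in which $B$ carries a symplectic
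form $\langle\ ,\ \rangle$ with values in $\sco$, and
$\beta(b) = \langle b, \alpha(-)\rangle$.
\end{lemma}

\begin{proof}
Let $M$ be a minimal Horrocks monad of $E$. The isomorphism $\bigwedge^2E \simeq \sco$
gives a skew isomorphism $\sigma \colon E \to E^\vee$, which lifts to
$\psi \colon M \to M^\vee$. Then $(\psi - \psi^\vee)/2$ also lifts $\sigma$, so it is
an isomorphism. Its middle component is the required form, and its last component
identifies the last term of $M$ with $A^\vee$.
\end{proof}

\begin{remark}\label{R:hb}
(Hilbert--Burch) Let $\phi \colon F \to G$ be a morphism of vector bundles on $\piii$
with $\rk F = \rk G + 1$, and put $c := c_1(G) - c_1(F)$. Suppose that the scheme $X$
defined by the maximal minors of $\phi$ is non-empty, of codimension at least 2. Then
$X$ is a curve, and the minors give an exact sequence
\begin{equation}\label{E:hb}
0 \lra G^\vee \xrightarrow{\ \phi^\vee\ } F^\vee \lra \sci_X(c) \lra 0
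\end{equation}
(see \cite[Thm.~20.15]{eis}). Dualizing it gives $\Ker\phi \simeq \sco(-c)$ and
$\Cok\phi \simeq \mathscr{E}xt^1(\sci_X(c),\sco) \simeq \omega_X(4-c)$.
\end{remark}

\section{Spectra and double structures}\label{S:double}

Statement (3) is the case $c=1$ of the next theorem. In that case the hypothesis of (b)
is just the stability of $E$.

\begin{theorem}\label{T:double}
Let $E$ be a stable rank $2$ vector bundle on $\piii$ with $c_1=0$, and put
$c := s(0)$.

\emph{(a)} One has $\tH^0(E(c)) \neq 0$.

\emph{(b)} If $\tH^0(E(c-1)) = 0$, there are a curve $X$ with $\tH^1(\sci_X(l)) = 0$
for all $l<c$ and a section of $E(c)$ whose zero scheme $Y$ fits into an exact sequence
\[
0 \lra \sci_Y \lra \sci_X \lra \omega_X(4-2c) \lra 0 .
\]
\end{theorem}

\begin{proof}
Take the monad of Lemma~\ref{L:selfdual}, and write
$B = B_+ \oplus (V \otimes \sco) \oplus B_-$ according to the sign of the degrees of the
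summands. Since $B \simeq B^\vee$ and $\rk B = 2\rk A + 2$, one has
$\rk B_+ = \rk B_-$, and $\dim V$ is even. The form restricts to a constant alternating
form on $V$. Choose an isotropic subspace $V' \subseteq V$ of half the dimension, and put
\[
W := B_+ \oplus (V' \otimes \sco).
\]
Every pairing $\sco(i) \otimes \sco(j) \to \sco$ with $i+j>0$ is zero, so $W$ is
isotropic. As $\rk W = \frac12\rk B = \rk A + 1$, the form identifies $B/W$ with
$W^\vee$.

Let $A' \subseteq A$ be the sum of the summands of degree $\geq 0$. By minimality,
$\alpha$ embeds $A'$ as a subbundle of $B_+ \subseteq W$. Consider the vector bundles
\[
F := W/\alpha(A'), \qquad G := (A/A')^\vee \subseteq A^\vee .
\]
Then $\rk F = \rk G + 1$, and all the summands of $G$ have degree $\geq 1$. Since $W$ is
orthogonal to $\alpha(A')$, the map $\beta$ sends $W$ into $G$. It therefore induces a
morphism $\phi \colon F \to G$.

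\medskip

\noindent
{\bf Claim 1.}\quad \emph{There is an exact sequence}
\begin{equation}\label{E:five}
0 \to \Ker\phi^\vee \to \Ker\phi \to E \to \Cok\phi^\vee \to \Cok\phi \to 0 .
\end{equation}

\noindent
\emph{Proof of Claim} 1. Let $u$ and $v$ be the restrictions of $\alpha$ and $\beta$.
By the formula for $\beta$, the diagram
\[
\begin{CD}
A' @>{u}>> W @>{v}>> G\\
@VVV @VVV @VVV\\
A @>{\alpha}>> B @>{\beta}>> A^\vee\\
@VVV @VV{b \,\mapsto\, \langle b,-\rangle}V @VVV\\
G^\vee @>{-v^\vee}>> W^\vee @>{u^\vee}>> (A')^\vee
\end{CD}
\]
commutes, and its columns are short exact sequences. Since $\Cok u = F$ and
$\Ker u^\vee = F^\vee$, the three rows have cohomology sheaves
$(0, \Ker\phi, \Cok\phi)$, $(0,E,0)$ and $(\Ker\phi^\vee, \Cok\phi^\vee, 0)$. The long
exact cohomology sequence is \eqref{E:five}. \hfill $\Diamond$

\medskip

\noindent
{\bf Claim 2.}\quad $c_1(G) - c_1(F) = c$.

\medskip

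\noindent
\emph{Proof of Claim} 2. Twist the diagram by $\sco(l)$, with $l<0$, and take global
sections. Split bundles have no $\tH^1$ or $\tH^2$, so the middle row now has cohomology
$0$, $\tH^0(E(l)) = 0$ and $\tH^1(E(l))$. The bottom row becomes zero, because its
summands have degree $\leq 0$. Hence
\[
\h^1(E(l)) = \h^0(G(l)) - \h^0(W(l)) + \h^0(A'(l)) \quad \text{for } l<0 .
\]
The summands $\sco(a)$ of $G$, $W$ and $A'$ have $a \geq 0$, and for such $a$
\[
\h^0(\sco(a-1)) - 2\h^0(\sco(a-2)) + \h^0(\sco(a-3)) = a .
\]
The definition of $s(0)$ thus gives $s(0) = c_1(G) - c_1(W) + c_1(A')$.
\hfill $\Diamond$

\medskip

\noindent
{\bf Claim 3.}\quad \emph{The image $\scl$ of $\Ker\phi$ in $E$ has rank $1$, and
$c_1(\scl) \geq -c$. If equality holds, the support of $\Cok\phi$ has codimension at
least $2$.}

\medskip

\noindent
\emph{Proof of Claim} 3. Let $\sct$ be the torsion subsheaf of $\Cok\phi$, let $\scc$ be
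the quotient, and put $r := \rk\scc$. By Claim 2, $\Ker\phi$ has rank $r+1$ and first
Chern class $-c + c_1(\sct) + c_1(\scc)$. The sheaf $\Ker\phi^\vee = \scc^\vee$ has rank
$r$ and first Chern class $-c_1(\scc)$. By \eqref{E:five}, $\scl$ has rank 1 and
\[
c_1(\scl) = -c + c_1(\sct) + 2c_1(\scc).
\]
A torsion sheaf has $c_1 \geq 0$, with equality only if its support contains no surface.
Moreover, $\scc(-1)$ is a quotient of $G(-1)$, hence globally generated. So $\scc$
contains $\sco(1)^{\oplus r}$ with torsion quotient, and $c_1(\scc) \geq r$. It follows
that $c_1(\scl) \geq -c$, and that equality forces $\scc = 0$ and $c_1(\sct)=0$.
\hfill $\Diamond$

\medskip

The inclusion $\scl \subset E$ extends to $\scl^{\vee\vee} \simeq \sco(c_1(\scl))$, so
Claim 3 proves (a).

Under the hypothesis of (b), equality must hold in Claim 3. Also $\phi$ is not
surjective, since otherwise \eqref{E:five} would make $E$ an extension of two line
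bundles, hence split and not stable. So Remark~\ref{R:hb} applies. It produces a curve
$X$ and turns \eqref{E:five} into
\begin{equation}\label{E:four}
0 \lra \sco(-c) \lra E \lra \sci_X(c) \lra \omega_X(4-c) \lra 0 .
\end{equation}
The map $E \to \sci_X(c) \subset \sco(c)$ is a section of $E^\vee(c) \simeq E(c)$. Its
image is $\sci_Y(c)$, where $Y$ is its zero scheme, and this gives the sequence in (b).

Finally, let $l<c$. By \eqref{E:hb}, $\tH^1(\sci_X(l)) \simeq \tH^1(F^\vee(l-c))$. The
exact sequence $0 \to F^\vee \to W^\vee \to (A')^\vee \to 0$ shows that this is a
quotient of $\tH^0((A')^\vee(l-c)) = 0$.
\end{proof}

\section{Spectra and curves on quadrics}\label{S:quadrics}

From now on $s(0)=1$, and $X$ is the curve of Theorem~\ref{T:double}, of degree $d$. We
first express the spectrum in terms of $X$, and then prove (4).

\begin{lemma}\label{L:hilbert}
For all $i \geq 0$ and $l \geq 0$ one has
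\[
f(i) = \h^1(\sco_X(i-2)), \qquad
\h^0(\sco_X(l)) = {\textstyle\sum_{j=0}^{l}}\,(l-j+1)\,s(j).
\]
In particular, $d = s(0) + \cdots + s(m)$.
\end{lemma}

\begin{proof}
Since $\tH^0(\sci_X(-i)) = \tH^1(\sci_X(-i)) = 0$, the sequence \eqref{E:four} and Serre
duality give
\[
\tH^1(E(-i-1)) \simeq \tH^1(\sci_Y(-i)) \simeq \tH^0(\omega_X(2-i)) \simeq
\tH^1(\sco_X(i-2))^\vee .
\]
As $\chi(\sco_X(l))$ is a polynomial of degree 1 in $l$, it follows that
\[
s(i) = \h^0(\sco_X(i)) - 2\h^0(\sco_X(i-1)) + \h^0(\sco_X(i-2)).
\]
Now sum twice, using that $\h^0(\sco_X(l)) = \h^1(\sci_X(l)) = 0$ for $l<0$.
\end{proof}

By (1) and the lemma,
\[
\sum_{i \geq 1}\max(s(i)-2,0) - \mathrm{card}\{i \geq 1 \mid s(i)=1\}
= \sum_{i=1}^{m}(s(i)-2) = d-2m-1 .
\]
Statement (4) is therefore equivalent to the following one.

\begin{proposition}\label{P:bound}
Suppose that $s(0)=1$ and $s(1)=s(2)=2$. Then $d \leq 2m+2$, that is,
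$c_2 \leq 4m+3$, unless $m \geq 3$, $s(1) = \cdots = s(m-1) = 2$ and $s(m) \geq 4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:hilbert}, $\h^0(\sco_X(2)) = 3+4+2 < 10$. So $X$ is a subscheme of a
quadric surface $Q$.

\medskip

\noindent
{\bf Case 1.}\quad \emph{$Q = H + H'$ is a sum of two planes, possibly equal.}

\medskip

Multiplication by the equation of $H$ gives an exact sequence
\[
\sco_{X \cap H'}(-1) \lra \sco_X \lra \sco_{X \cap H} \lra 0 .
\]
Comparing Hilbert polynomials, the one-dimensional part of $X \cap H$ or of
$X \cap H'$ is a plane curve $C \subseteq X$ of degree $r \geq d/2$. Since $X$ has
dimension 1, $\tH^1(\sco_X(r-3))$ surjects onto
$\tH^1(\sco_C(r-3)) \simeq \tH^1(\omega_C) \neq 0$. By Lemma~\ref{L:hilbert},
$f(r-1) \neq 0$. Thus $r \leq m+1$ and $d \leq 2m+2$.

\medskip

\noindent
{\bf Case 2.}\quad \emph{$Q$ is integral.}

\medskip

Now $Q$ is normal and $X$ has no embedded points, so $X$ is a Weil divisor on $Q$ with
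ideal sheaf $\sco_Q(-X)$. Let $H$ denote a plane section. If $Q$ is smooth, its
effective classes are the non-negative combinations of the two rulings, whose sum is
$H$. If $Q$ is a cone, its class group is generated by a line $L$, and $2L \sim H$ (see
\cite[II, \S 6]{ag}). In both cases
\[
X \sim aH + bL, \qquad a, b \geq 0, \qquad d = 2a+b,
\]
for some line $L \subset Q$, and on a cone we may take $b \leq 1$.

Let $i \geq 1$. Then $\tH^1$ and $\tH^2$ of $\sco_Q(i-2)$ vanish. So
Lemma~\ref{L:hilbert} and Serre duality, with $\omega_Q \simeq \sco_Q(-2)$, give
\[
f(i) = \h^2(\sco_Q((i-2)H - X)) = \h^0(\sco_Q((a-i)H + bL)).
\]
In particular $m \geq a$. Suppose that $d > 2m+2$. Then $b \geq 3$, so $Q$ is smooth.
Hence $f(i) = 0$ for $i>a$, and
\[
f(i) = (a-i+1)(a+b-i+1) \quad \text{for } 1 \leq i \leq a+1 .
\]
Thus $m=a$, and $m \geq 2$ because $s(2) \neq 0$. Taking second differences gives
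$s(i)=2$ for $1 \leq i<m$ and $s(m) = b+1 \geq 4$. Since $s(2)=2$, one has $m \geq 3$.
\end{proof}

\begin{example}\label{Ex:counter}
Let $(s(0), \ldots, s(4))$ be $(1,2,2,3,3)$, or $(1,2,2,t,2)$ with $t \geq 4$. These
sequences satisfy (1) and (2) with $m=4$. Their sums exceed $2m+2 = 10$, while
$s(4)<4$. By Proposition~\ref{P:bound}, none of them is the spectrum of a stable bundle.
The first sequence, and the second with $t=4$, are Coand\u{a}'s examples with $c_2=21$
\cite[Example~3.13]{co}. In general the second has $c_2 = 2t+13$, so the question of
Hartshorne and Rao has a negative answer for every odd $c_2 \geq 21$.
\end{example}

\begin{remark}
For $s(0)=1$ and $s(1) \geq 2$, the absence of trivial summands in $B$, from which the
argument of \cite{co} proceeds, now comes out as a consequence. Indeed, the sections of
$W^\vee$ vanish on $B_+ \supseteq \alpha(A')$, so \eqref{E:hb} gives
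$\dim V' = \h^0(F^\vee) = \h^0(\sci_X(1))$. This number is zero: $X$ is not a plane
curve, because $\h^0(\sco_X(1)) = 2+s(1) \geq 4$. Hence $W = B_+$, and $X$ is the very
curve of \cite[Prop.~3.2]{co}.
\end{remark}

\end{document}
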